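# Exact Information Flow Assumptions for Distributed Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information flow guided synthesis derives, from the LTL specification of a process, an assumption about what the process must be told. Finkbeiner, Metzger, and Moses proved that their time-bounded assumption is necessary under a uniformity hypothesis, which they check in quadruply exponential time. We replace this hypothesis by an exact criterion. Deciding the criterion is 2EXPTIME-complete, and deciding uniformity is EXPSPACE-complete. For every LTL specification and every $k$, we construct the strongest necessary assumption that compares $k$ traces. We then give a time-bounded assumption that is both necessary and sufficient, for all of LTL and any number of processes. It compares finite sets of traces of unbounded size, and this is unavoidable. For one fixed safety specification, no assumption of bounded arity, with or without deadlines, and no HyperLTL formula is both necessary and sufficient.

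## 1 Introduction

*Distributed synthesis* asks for a collection of processes, each with a partial view of the environment, that together satisfy a temporal specification. The problem is undecidable in general and expensive in its decidable cases [10, 22]. Compositional methods treat the processes separately and connect them by assumptions. An assumption that is not *necessary* discards correct systems. An assumption that is not *sufficient* admits partners with which the process cannot do its job.

Finkbeiner, Metzger, and Moses [8] proposed assumptions that constrain only the *flow of information*. If no output of a process is correct for two given environment traces, then its inputs must differ on these traces. Their synthesis method uses a *time-bounded* version of this requirement, in which the difference must appear by a deadline. They prove that this version is necessary when the specification induces a *uniform* distinguishability relation [8, Thm. 2], and they check uniformity in quadruply exponential time [8, Thm. 5]. A sequel [9] gives a necessary *prefix* assumption for safety specifications.

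This leaves two questions. For which specifications is the time-bounded assumption necessary? And is there an assumption that is necessary and sufficient for every specification? In this paper, we answer both.

The first answer starts from a topological observation. Imposing deadlines amounts to closing the distinguishability relation in its second argument, and uniformity says that the relation is already closed. This closure costs only a polynomial increase in the size of a Büchi automaton, which leads to optimal algorithms. The second answer depends on the form of the assumption. It is positive if the assumption may compare arbitrary finite sets of traces, and negative if it may compare only boundedly many.

After an example in Section 2, we make the following contributions:

- We construct the *strongest necessary assumption* of each arity, and we characterize the specifications whose time-bounded assumption is necessary (Section 4). The characterization strictly extends [8, Thm. 2].
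- We show that uniformity is EXPSPACE-complete and that necessity is 2EXPTIME-complete (Section 5).
- We give a time-bounded assumption that is *necessary and sufficient* for every LTL specification. It yields a sound and complete decomposition for any number of processes (Section 6).
- We show that neither bounded arity nor HyperLTL can achieve this, and that the search for a suitable communication protocol is undecidable (Section 7).

## 2 Bit Transmission with a Late Alarm

A process $p$ controls $\mathtt{out}$. The environment controls $\mathtt{in}$ and $\mathtt{alarm}$, which $p$ cannot read. A partner process reads both and writes to a channel of $p$. Each process reacts with a delay of one step. The specification of $p$ is

$$
(\mathtt{in}\to\bigcirc^2\mathtt{out})\ \wedge\ \big((\neg\mathtt{in}\wedge\bigcirc^5\Diamond\mathtt{alarm})\to\bigcirc^2\neg\mathtt{out}\big).
$$

Two environment traces have no common correct output exactly if they disagree on the initial value of $\mathtt{in}$ and the one with $\neg\mathtt{in}$ has an alarm at position 5 or later. The alarm may come arbitrarily late. The relation is therefore not uniform, and the necessity theorem of [8] does not apply.

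Nevertheless, $p$ must choose $\mathtt{out}$ at position 2, when it cannot rule out a later alarm. Every correct implementation thus copies the initial value of $\mathtt{in}$ to this position, and $p$ must receive the value at position 1. So the time-bounded assumption *is* necessary.

Now consider a partner that transmits the value at position 2. It satisfies the assumptions of both [8] and [9], yet it is one step too late. These assumptions ask whether an output is correct on two given traces. They do not ask whether it is still correct when the environment leaves these traces. Our pairwise assumption asks both questions and rejects the late partner.

## 3 Preliminaries

*Traces.* For a word $\pi$, we write $\pi[m]$ for the letter at position $m\ge 0$ and $\pi[{<}m]$ for the prefix of length $m$. The positionwise union of traces over disjoint sets of variables is written $\sqcup$. Infinite words over a finite alphabet form a compact space under the product topology. A finite word is a *bad prefix* of a formula if all its infinite extensions violate the formula. A formula is a *safety* formula if every violating trace has a bad prefix.

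*Architectures.* A finite set of Boolean variables is partitioned into the environment outputs $O_e$ and the outputs $O_p$ of finitely many processes $p$. Process $p$ reads a set $I_p$ disjoint from $O_p$. A *strategy* $s:(2^{I_p})^*\to 2^{O_p}$ determines the output at position $m$ from the inputs at positions below $m$. Strategies need not be finite-state. An *implementation* consists of one strategy per process. A specification is a conjunction of *local* LTL formulas $\varphi_p$ over $O_e\cup O_p$. It is *realizable* if some implementation satisfies it on every environment trace.

*Senders and receivers.* Fix a process $p$ with local specification $\varphi$. Let $X=2^{O_e}$ and $Y=2^{O_p}$, and let $V=I_p\cap O_e$ be the environment outputs that $p$ reads directly. Let $n$ be the length of $\varphi$ plus $|O_e\cup O_p|$.

A *sender* is a function $f:X^*\to C$, for some finite set $C$ of messages. On a finite or infinite environment trace $\pi$, process $p$ observes the word given by

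$$
\mathrm{obs}_f(\pi)[m]=\big(\pi[m]\cap V,\ f(\pi[{<}m])\big).
$$

A *receiver* is a function $s:(2^V\times C)^*\to Y$. It is *correct* for $f$ if, for every $\pi\in X^\omega$, its output trace $o$ on $\mathrm{obs}_f(\pi)$ satisfies $\pi\sqcup o\models\varphi$. The sender is *adequate* if it has a correct receiver.

Every implementation of every architecture with these $O_e,O_p,V$ determines a sender and a receiver: take the values that $p$ reads from the other processes as the messages. Conversely, every sender is implemented by a single partner that reads $O_e$ and has a sufficiently wide channel.

*Assumptions.* An *assumption* is a class of senders. It is *necessary* if it contains all adequate senders, *sufficient* if it contains only adequate senders, and *exact* if it is both. A necessary assumption thus holds whatever the rest of the architecture is. The following notions are from [8].

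**Definition 1 (Distinguishability and time bounds).** Let $\pi,\pi'\in X^\omega$.

- $(\pi,\pi')\in\Delta$ if no $o\in Y^\omega$ satisfies both $\pi\sqcup o\models\varphi$ and $\pi'\sqcup o\models\varphi$. The assumption $\psi$ requires $\mathrm{obs}_f(\pi)\ne\mathrm{obs}_f(\pi')$ for all $(\pi,\pi')\in\Delta$.
- $(\pi,\pi')\in\Lambda$ if, for every $o$ with $\pi\sqcup o\models\varphi$, the trace $\pi'\sqcup o$ has a bad prefix. The *time-bounded assumption* $\chi$ requires a function $t:X^\omega\to\mathbb N$ such that, for all $(\pi,\pi')\in\Lambda$, the two observations differ at a position $\le t(\pi)$.
- $\Lambda$ is *uniform* if, whenever $\pi\sqcup o\models\varphi$, there is an $m$ such that $(\pi'\sqcup o)[{<}m]$ is a bad prefix for all $\pi'$ with $(\pi,\pi')\in\Lambda$.

*Automata and complexity.* We use the following known results.

- **(F1)** The formula $\varphi$ translates into a nondeterministic Büchi automaton (NBA) with $2^{O(n)}$ states [25]. It also translates into a deterministic parity automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities [20]. Parity games with $r$ vertices and $c$ priorities can be solved in time $r^{O(c)}$ [27].
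- **(F2)** An NBA with $r$ states has a complement NBA whose states can be stored, and whose transitions and accepting states can be checked, in space polynomial in $r$ and the size of a letter [15].
- **(F3)** Let $\theta$ be an LTL formula over disjoint sets $A,B$. Deciding whether some trace $\alpha$ over $A$ satisfies $\alpha\sqcup\beta\models\theta$ for all traces $\beta$ over $B$ is EXPSPACE-complete [24]. Deciding whether some strategy $(2^A)^*\to2^B$ realizes $\theta$ is 2EXPTIME-complete [21, 23].
- **(F4)** Parity is not computed by constant-depth, polynomial-size circuits with unbounded fan-in AND and OR gates over literals [1, 11].

## 4 Necessary Information Flow

We first eliminate the deadlines from $\chi$. We then determine what all adequate senders have in common on a given tuple of traces. Together, these steps decide when $\chi$ is necessary.

### 4.1 Time Bounds as a Closure

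**Definition 2 (Section closure).** For a relation $R$ on $X^\omega$, let $R(\pi)=\{\pi'\mid(\pi,\pi')\in R\}$. The *section closure* $\overline R$ is the relation for which $\overline R(\pi)$ is the topological closure of $R(\pi)$, for every $\pi$.

**Theorem 1.**

*(a) A sender $f$ satisfies $\chi$ iff $\mathrm{obs}_f(\pi)\neq\mathrm{obs}_f(\pi')$ for all $(\pi,\pi')\in\overline\Lambda$.*

*(b) $\Lambda$ is uniform iff $\overline\Lambda=\Lambda$.*

*Proof.* (a) Let $t$ witness $\chi$, and let $\pi'\in\overline\Lambda(\pi)$. Some $\pi''\in\Lambda(\pi)$ agrees with $\pi'$ up to position $t(\pi)$, and so do their observations. Hence the observations of $\pi'$ and $\pi$ differ.

Conversely, fix $\pi$. Let $U_m$ be the set of traces whose observation differs from that of $\pi$ at a position $\le m$. The sets $U_m$ are open and increasing, and they cover the compact set $\overline\Lambda(\pi)$. One of them therefore contains it, and its index serves as $t(\pi)$.

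(b) Let $\Lambda$ be uniform, let $\pi'\in\overline\Lambda(\pi)$, and let $\pi\sqcup o\models\varphi$. Take the bound $m$ for $\pi$ and $o$. Some member of $\Lambda(\pi)$ shares its first $m$ letters with $\pi'$, so $(\pi'\sqcup o)[{<}m]$ is bad. Thus $\pi'\in\Lambda(\pi)$.

Conversely, let $\Lambda(\pi)$ be closed and $\pi\sqcup o\models\varphi$. The increasing open sets $\{\pi'\mid(\pi'\sqcup o)[{<}m]\text{ is bad}\}$ cover $\Lambda(\pi)$. By compactness, one of them contains it. ∎

In [8], $\chi$ is defined as an infinite union of pairwise conditions. Theorem 1 shows that, on implementations, it is a single pairwise condition. Since $\Lambda\subseteq\Delta$, it also shows that $\chi$ follows from $\psi$ in the uniform case.

### 4.2 The Strongest Necessary Assumptions

For $u,u'\in X^*$, write $u\sim_f u'$ if $\mathrm{obs}_f(u)=\mathrm{obs}_f(u')$ and $f(u)=f(u')$. If $u\sim_f u'$, then their prefixes of any common length are also related. The observations of $\pi$ and $\pi'$ agree up to position $m$ iff $\pi[{<}m]\sim_f\pi'[{<}m]$ and $\pi[m]\cap V=\pi'[m]\cap V$.

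**Definition 3 (Arity).** The *pattern* of $f$ on $(\pi_1,\dots,\pi_k)\in(X^\omega)^k$ is the set

$$
\{(i,j,m)\mid \pi_i[{<}m]\sim_f\pi_j[{<}m]\}.
$$

An assumption is *$k$-ary* if it requires that every $k$-tuple, together with its pattern, satisfies some fixed predicate.

The predicate is arbitrary. Thus a $k$-ary assumption may say anything about which traces are told apart and when, but nothing about how messages are encoded. The assumption $\psi$ and the prefix assumption of [9] are 2-ary. By Theorem 1, so is $\chi$.

We analyze adequacy through a game of perfect information. A *move* is a pair $(y,\tau)\in M=Y\times Y^{2^V}$. In round $m$, the player chooses a move $\mu[m]=(y_m,\tau_m)$, and then the environment chooses $\pi[m]\in X$. The play $(\pi,\mu)$ produces the output

$$
o[0]=y_0,\qquad o[m+1]=\tau_m(\pi[m]\cap V).
$$

The player wins if $\pi\sqcup o\models\varphi$. The tables $\tau_m$ account for the fact that $p$ sees $V$ one step before a sender could report it. A game strategy $\sigma:X^*\to M$ *respects* $f$ if $u\sim_f u'$ implies $\sigma(u)=\sigma(u')$.

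**Lemma 1.** *A sender $f$ is adequate iff some winning game strategy respects $f$.*

*Proof.* Given a receiver $s$, let $\sigma(u)=(s(\epsilon),\tau_u)$, where

$$
\tau_u(v)=s\big(\mathrm{obs}_f(u)\cdot(v,f(u))\big)\qquad\text{for } v\subseteq V.
$$

This strategy respects $f$ and produces the same outputs as $s$.

Conversely, let $\sigma$ respect $f$, and let $\tau_u$ be the table in $\sigma(u)$. The displayed equation then defines $s$ consistently on all nonempty observations that occur. Let $s(\epsilon)$ be the first component of $\sigma(\epsilon)$. Again the outputs coincide. ∎

A move in a play is *safe* if the player can force a win from the position reached immediately after it. A play is *viable* if it is won and all its moves are safe. Every play of a winning strategy is viable.

**Definition 4 (The assumption $\Psi_k$).** A sender $f$ *resolves* $(\pi_1,\dots,\pi_k)$ if there are $\mu_1,\dots,\mu_k\in M^\omega$ such that every play $(\pi_i,\mu_i)$ is viable, and $\mu_i[m]=\mu_j[m]$ whenever $\pi_i[{<}m]\sim_f\pi_j[{<}m]$. The assumption $\Psi_k$ requires that $f$ resolves every $k$-tuple.

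**Lemma 2.** *A sender $f$ resolves a tuple iff some adequate sender has the same pattern on this tuple as $f$.*

*Proof.* By Lemma 1, an adequate sender resolves every tuple. Whether a tuple is resolved depends only on the tuple and its pattern. This proves one direction.

Now let $\mu_1,\dots,\mu_k$ witness that $f$ resolves $(\pi_1,\dots,\pi_k)$, and let $P$ be the set of finite prefixes of the $\pi_i$. Define $\sigma(\pi_i[{<}m])=\mu_i[m]$. This is well defined, because equal words are $\sim_f$-related. If $u\in P$ and $ux\notin P$, let $\sigma$ continue from $ux$ with a winning strategy. One exists because the move $\sigma(u)$ was safe. An infinite trace that never leaves $P$ is one of the $\pi_i$, and its play $(\pi_i,\mu_i)$ is won. Hence $\sigma$ is winning.

Define the sender $g(u)=(f(u),\sigma(u))$. Since $\sigma$ respects $g$, the sender $g$ is adequate. Clearly $u\sim_g u'$ implies $u\sim_f u'$. If $u,u'\in P$ and $u\sim_f u'$, then $\sigma$ agrees on all corresponding prefixes of $u$ and $u'$, so $u\sim_g u'$. The two patterns are therefore equal. ∎

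**Theorem 2.** *For every LTL specification and every $k$, the assumption $\Psi_k$ is $k$-ary and necessary, and it implies every necessary $k$-ary assumption.*

*Proof.* It is $k$-ary by definition and necessary by Lemma 2. Let $H$ be a necessary $k$-ary assumption, and let $f\in\Psi_k$. On each tuple, $f$ has the pattern of some adequate sender. That sender belongs to $H$, so the tuple and the pattern satisfy the predicate of $H$. Hence $f\in H$. ∎

In particular, $\Psi_2$ implies $\psi$ and the prefix assumption of [9], and it implies $\chi$ whenever $\chi$ is necessary. It can be strictly stronger than their conjunction. In Section 2, every viable play copies the initial value of $\mathtt{in}$ to position 2, so the late partner violates $\Psi_2$.

### 4.3 When Time Bounds Are Necessary

**Definition 5 (Confusability).** Let $\Gamma$ be the set of pairs $(\pi,\pi')$ that agree on $V$ and for which some $\mu\in M^\omega$ makes both $(\pi,\mu)$ and $(\pi',\mu)$ viable.

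**Theorem 3.** *The time-bounded assumption $\chi$ is necessary iff $\overline\Lambda\cap\Gamma=\emptyset$.*

*Proof.* By Theorem 1(a), it suffices to show that $\Gamma$ consists of the pairs that have equal observations under some adequate sender.

Suppose an adequate sender gives $\pi$ and $\pi'$ equal observations. Then the traces agree on $V$, and all their corresponding prefixes are related. The sender resolves the pair, necessarily with $\mu_1=\mu_2$. So the pair is in $\Gamma$.

Conversely, a constant sender resolves each pair in $\Gamma$ and gives it equal observations. Lemma 2 provides an adequate sender with the same pattern on the pair, and hence with equal observations. ∎

A pair in $\Gamma$ has a common correct output, so $\Lambda\cap\Gamma=\emptyset$. Theorem 2 of [8] is therefore the special case $\overline\Lambda=\Lambda$. The specification in Section 2 satisfies our criterion without being uniform.

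## 5 Computing Information Flow Assumptions

### 5.1 Automata for Section Closures

The closure of an $\omega$-regular language is obtained by trimming its automaton. A section closure needs more care, because the first trace stays fixed while the second varies.

**Lemma 3.** *If $R$ is recognized by an NBA $\mathcal N$ over $X\times X$ with state set $Q$, then $\overline R$ is recognized by an NBA with $O(|Q|^3)$ states.*

*Proof.* A *left transition* on $x$ is a transition of $\mathcal N$ on $(x,x')$ for some $x'$. A *left run* on $\pi$ starts in an initial state and takes left transitions on the letters of $\pi$. We claim that $(\pi,\pi')\in\overline R$ iff there are

1. a run $r$ of $\mathcal N$ on $(\pi,\pi')$, not necessarily accepting,
2. an accepting left run $\ell$ on $\pi$, and
3. for infinitely many $i$, a *bridge*: a path of left transitions on $\pi[i]\cdots\pi[j-1]$ from $r[i]$ to $\ell[j]$, for some $j>i$.

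Given these objects, follow $r$ until time $i$, then the bridge, and then $\ell$. This is an accepting run on a pair $(\pi,\pi'')$ with $\pi''[{<}i]=\pi'[{<}i]$. Since $i$ can be arbitrarily large, $\pi'\in\overline R(\pi)$.

Conversely, let $\pi_m\in R(\pi)$ converge to $\pi'$, and let $r_m$ be an accepting run on $(\pi,\pi_m)$. After passing to a subsequence, we may assume that the $r_m$ converge to a run $r$ on $(\pi,\pi')$ and that $r_m[m]=r[m]$.

Say that two runs *meet* if they are in the same state at infinitely many times. Among any $|Q|+1$ runs, two meet. Choose a maximal family of the $r_m$ in which no two members meet. This family is finite, and every $r_m$ meets one of its members. So some member $\ell$ meets infinitely many $r_m$. It is an accepting left run on $\pi$, and each of these $r_m$ supplies a bridge from $r[m]$ to $\ell$. This proves the claim.

From infinitely many bridges, we can select infinitely many that are disjoint in time. The automaton for $\overline R$ therefore guesses $r$, $\ell$, and at most one bridge at a time. It accepts if $\ell$ is accepting and infinitely many bridges are completed. This takes three states of $\mathcal N$ and a constant number of flags. ∎

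We apply the lemma to $\Lambda$. Let $\mathcal A$ be an NBA for $\varphi$. Obtain $\mathcal A'$ by deleting the states with empty language and making all remaining states accepting. Then $\mathcal A'$ accepts exactly the traces without a bad prefix.

A pair $(\pi,\pi')$ lies outside $\Lambda$ iff there is an $o$ such that $\mathcal A$ accepts $\pi\sqcup o$ and $\mathcal A'$ accepts $\pi'\sqcup o$. Guessing $o$ gives an NBA $\mathcal B$ with $2^{O(n)}$ states for the complement of $\Lambda$. By (F2) and Lemma 3, we obtain an NBA $\mathcal C$ for $\overline\Lambda$. It has $2^{2^{O(n)}}$ states, and its states and transitions can be handled in space $2^{O(n)}$.

### 5.2 Checking Uniformity

**Theorem 4.** *Deciding whether $\Lambda$ is uniform is EXPSPACE-complete. Hardness holds for specifications that have an adequate sender.*

*Proof.* By Theorem 1(b), uniformity fails iff $\mathcal B$ and $\mathcal C$ accept a common word. We guess an accepting lasso in their product, storing a constant number of states. This takes nondeterministic exponential space, and Savitch's theorem gives the upper bound.

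For hardness, let $\theta$ be an instance of the first problem in (F3). Put $O_e=A\cup\{\mathtt{in},\mathtt{alarm}\}$ and $O_p=B\cup\{\mathtt{out}\}$, and let

$$
\varphi=\big(\mathtt{in}\to(\neg\theta\vee\bigcirc^2\mathtt{out})\big)\wedge\big((\neg\mathtt{in}\wedge\Diamond\mathtt{alarm})\to\bigcirc^2\neg\mathtt{out}\big).
$$

Forwarding the initial value of $\mathtt{in}$ is adequate.

Suppose that some $\alpha$ satisfies $\theta$ with every $\beta$. Let $\pi$ start with $\mathtt{in}$ and have $A$-part $\alpha$. The correct outputs for $\pi$ are those with $\mathtt{out}$ at position 2. So $\Lambda(\pi)$ contains every trace that starts with $\neg\mathtt{in}$ and has an alarm. It does not contain their limit point $\emptyset^\omega$, for which every output is correct. Hence $\Lambda$ is not uniform.

Otherwise, any two traces have a common correct output. If both start with $\mathtt{in}$, keep $\mathtt{out}$ true. If not, keep it false, and choose $\beta$ to falsify $\theta$ on the trace that starts with $\mathtt{in}$, if there is one. Thus $\Lambda=\emptyset$, which is uniform. ∎

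### 5.3 Checking Necessity

Take a deterministic parity automaton for $\varphi$ and let it also store the next output. This turns the game of Section 4.2 into a parity game with $2^{2^{O(n)}}$ vertices and $2^{O(n)}$ priorities; note that $|M|\le2^{n(2^n+1)}$. By (F1), we can solve it in doubly exponential time. A move is safe iff it leads into the player's winning region. Deleting the other moves gives an automaton for the viable plays, which we convert into an NBA with polynomial overhead.

Running two copies of this NBA on a guessed sequence $\mu$, and checking agreement on $V$, recognizes $\Gamma$. Similarly, $k$ copies together with a record of the current pattern recognize the tuples of traces, with their messages, that are resolved. For each fixed $k$, an automaton for $\Psi_k$ is thus computable in doubly exponential time.

**Theorem 5.** *Given $O_e,O_p,V$, and $\varphi$, deciding whether $\chi$ is necessary is 2EXPTIME-complete. Hardness holds for specifications that have an adequate sender.*

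*Proof.* By Theorem 3, it suffices to test the product of $\mathcal C$ and the automaton for $\Gamma$ for emptiness. This gives the upper bound.

For hardness, let $\theta$ be an instance of the second problem in (F3). Put $V=A$, $O_e=A\cup\{\mathtt{in},\mathtt{alarm}\}$, and $O_p=B\cup\{\mathtt{out},\mathtt g\}$. Let $\varphi$ be the conjunction of

$$
\mathtt{in}\to\Box\neg\mathtt{out},\qquad
\neg\mathtt{in}\to\Box(\mathtt{alarm}\to\bigcirc^2\mathtt{out}),
$$
$$
\mathtt g\to\theta,\qquad
\neg\mathtt g\to(\mathtt{in}\leftrightarrow\bigcirc^2\mathtt g).
$$

Forwarding the initial value $b$ of $\mathtt{in}$ is adequate. The receiver keeps its outputs false at positions 0 and 1, and afterwards sets $\mathtt g=b$ and $\mathtt{out}=\neg b$. This output depends only on $b$. Hence every pair in $\Lambda$ disagrees on the initial value of $\mathtt{in}$.

Suppose that $\theta$ is unrealizable. Then every correct receiver starts with $\neg\mathtt g$. Otherwise, fixing $\mathtt{in}$ and $\mathtt{alarm}$ to false and composing the receiver with its sender would realize $\theta$. The receiver therefore outputs $b$ at position 2, so it sees a difference on every pair in $\Lambda$ by position 1. Thus $\chi$ is necessary.

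Suppose that $\theta$ is realizable. Let the sender forward the alarms if $b$ is false, and send false forever if $b$ is true. This sender is adequate: the receiver sets $\mathtt g$, realizes $\theta$, and copies the channel to $\mathtt{out}$. Let $\pi=\{\mathtt{in}\}\emptyset^\omega$ and $\pi_m=\emptyset^m\{\mathtt{alarm}\}\emptyset^\omega$. Then $(\pi,\pi_m)\in\Lambda$ for all $m$, but the observations of this pair agree up to position $m$. No deadline $t(\pi)$ exists, so $\chi$ is not necessary. ∎

## 6 Compositional Synthesis

We now turn to sufficiency. We keep the shape of $\chi$: first a deadline is chosen for every trace, and then a universal condition must hold. We make two changes. A trace receives a sequence of deadlines, and the condition ranges over finite sets of traces instead of pairs.

### 6.1 An Exact Time-Bounded Assumption

Fix an NBA $\mathcal A$ for $\varphi$. A *schedule* is a partition of $\mathbb N$ into finite intervals, called *blocks*. A word is *accepted on a schedule* if some run of $\mathcal A$ on it visits an accepting state in every block. A word satisfies $\varphi$ iff it is accepted on some schedule. For a fixed schedule, the accepted words form a closed set, since they are the projection of a compact set of pairs of a word and a run.

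For use in arbitrary architectures, we state the assumption for sets of traces. Let $L\subseteq O_p$ be the outputs that remain to be synthesized. Let $T$ be a set of traces whose variables exclude $L$ and include $I_p$, $O_e$, and $O_p\setminus L$. A strategy $s:(2^{I_p})^*\to2^L$ *completes* $T$ if $\rho\sqcup s(\rho)\models\varphi$ for all $\rho\in T$, where $s(\rho)$ is its output trace on $\rho$.

A sender is the special case in which $L=O_p$ and $T$ consists of the environment traces with their messages. In this case, $T$ can be completed iff the sender is adequate.

**Definition 6 (The assumption $\chi^*$).** The set $T$ satisfies $\chi^*$ if there is a schedule $t(\rho)$ for each $\rho\in T$ such that the following holds. For every finite $S\subseteq T$, there are traces $o_\rho\in(2^L)^\omega$, for $\rho\in S$, such that

1. $o_\rho[m]=o_{\rho'}[m]$ whenever $\rho$ and $\rho'$ agree on $I_p$ at all positions below $m$, and
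2. $\rho\sqcup o_\rho$ is accepted on the schedule $t(\rho)$.

If a fresh proposition marks the ends of the blocks, then the condition for $|S|=k$ is recognized by a nondeterministic safety automaton with $2^{O(kn+k^2)}$ states. The automaton guesses the outputs and the $k$ runs. It records which traces have been told apart, and which runs have visited an accepting state in their current block.

**Theorem 6.** *For every LTL specification, $T$ satisfies $\chi^*$ iff some strategy completes $T$. In particular, $\chi^*$ is an exact assumption. If $\varphi$ is a safety formula, then $\bigcap_k\Psi_k$ is exact as well.*

*Proof.* Suppose that $s$ completes $T$. Choose $t(\rho)$ so that $\rho\sqcup s(\rho)$ is accepted on it. The traces $o_\rho=s(\rho)$ then satisfy both conditions for every $S$.

Conversely, let $t$ witness $\chi^*$. The strategies form a countable product of finite sets, which is compact. For $\rho\in T$, let $K_\rho$ be the set of strategies $s$ such that $\rho\sqcup s(\rho)$ is accepted on $t(\rho)$. The map $s\mapsto s(\rho)$ is continuous, so $K_\rho$ is closed.

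For finite $S$, condition 1 says that the traces $o_\rho$ are produced by a single strategy. By condition 2, this strategy belongs to $\bigcap_{\rho\in S}K_\rho$. By compactness, some strategy belongs to all $K_\rho$, and it completes $T$.

Finally, let $\varphi$ be a safety formula and let $f\in\bigcap_k\Psi_k$. The receivers that are correct on a given environment trace form a closed set, without any schedule. For finitely many traces, the plays of Definition 4 produce correct outputs that satisfy condition 1. The same compactness argument gives a correct receiver. Necessity follows from Theorem 2. ∎

Beyond safety, the schedules cannot be dropped. Let $V=\emptyset$ and

$$
\varphi=\Diamond\Box\neg\mathtt{out}\ \wedge\ \big(\Diamond\mathtt{in}\to\Diamond(\mathtt{in}\wedge\Diamond\mathtt{out})\big).
$$

Every move is safe, since the player can always go on to set $\mathtt{out}$ just once after learning that $\mathtt{in}$ has occurred. For finitely many traces, a single sufficiently late $\mathtt{out}$ is correct on all of them. Hence the constant sender satisfies every $\Psi_k$. But it is not adequate. Its receiver has a fixed output with finitely many occurrences of $\mathtt{out}$, and the first $\mathtt{in}$ may come after all of them.

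### 6.2 Separating Communication from Local Decisions

Consider an architecture with any number of processes, possibly with cycles. Let $L_p\subseteq O_p$ be the outputs of $p$ that no process reads. A *protocol* consists of a strategy $(2^{I_p})^*\to2^{O_p\setminus L_p}$ for each $p$. It generates a set of traces over all variables outside $\bigcup_pL_p$. Let $\chi_p^*$ be the assumption of Definition 6 for $\varphi_p$ and $L_p$.

**Corollary 1.** *The specification $\bigwedge_p\varphi_p$ is realizable iff the trace set $T$ of some protocol satisfies every $\chi^*_p$. For such a protocol, the processes can choose strategies that complete $T$ independently of each other, and every combination of these choices is correct.*

*Proof.* An implementation consists of a protocol and a strategy for each $L_p$. The latter strategy affects neither $T$ nor the specification of another process. So the implementation is correct iff each of these strategies completes $T$. Now apply Theorem 6 to every process. ∎

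If the protocol is finite-state, each completion is a single-process synthesis problem with incomplete information, which is decidable [14].

## 7 Limits of Information Flow Assumptions

### 7.1 Bounded Arity and HyperLTL

One would prefer an exact assumption that compares a fixed number of traces, or that is a formula of HyperLTL [6]. Such a formula consists of a prefix of trace quantifiers followed by an LTL formula over the quantified traces. We show that neither exists in general.

Let $O_e=\{\mathtt r,\mathtt h,\mathtt z\}$, $V=\{\mathtt r\}$, and $O_p=\{\mathtt a,\mathtt b,\mathtt{out}\}$. Consider the safety formula

$$
\varphi_\oplus=\mathtt b\ \wedge\ \Box\big(\bigcirc\mathtt b\leftrightarrow(\mathtt a\oplus(\mathtt b\wedge\mathtt r))\big)\ \wedge\ \Box\big((\mathtt b\leftrightarrow\mathtt h)\to(\mathtt z\leftrightarrow\bigcirc^2\mathtt{out})\big).
$$

Fix $d\ge1$ and a function $w:\{0,1\}^d\to\{0,1\}$, viewed as a string of $N=2^d$ bits. The *address* of an environment trace is the sequence of its first $d$ values of $\mathtt r$.

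The finite-state sender $f_w$ uses a single Boolean channel $\mathtt c$. It sends 0 at position 0. At position $m+1$, it sends the value that $\mathtt z$ had at position $m$, with one exception: if $m=d$ and the value of $\mathtt h$ at position $d$ differs from $w(\text{address})$, it sends 0. The messages on any one trace depend on at most one bit of $w$.

**Lemma 4.** *The sender $f_w$ is adequate for $\varphi_\oplus$ iff $w$ has odd parity.*

*Proof.* Let $w$ be odd. For $u\in\{0,1\}^{\le d}$, let $b(u)$ be the parity of the bits of $w$ whose addresses extend $u$. After reading the values $u$ of $\mathtt r$, the receiver sets $\mathtt b=b(u)$ and, if $|u|<d$, sets $\mathtt a=b(u0)$. Later it keeps $\mathtt a$ false and updates $\mathtt b$ as required. This satisfies the first two conjuncts.

The receiver always copies $\mathtt c$ to $\mathtt{out}$. The exception in $f_w$ applies only when $\mathtt h\neq\mathtt b$ at position $d$, so the third conjunct holds too.

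Conversely, take a correct receiver, and consider traces on which $\mathtt h$ and $\mathtt z$ are false before position $d$. Up to position $d$, the outputs depend only on the values $u$ of $\mathtt r$ read so far. Call them $a(u)$ and $b(u)$. We have

$$
b(\epsilon)=1,\qquad b(u0)=a(u),\qquad b(u1)=a(u)\oplus b(u).
$$

By induction on the depth, $\bigoplus_{|u|=d}b(u)=1$.

If $w$ is even, some address $u$ therefore has $b(u)\ne w(u)$. Take two such traces with address $u$ and with $\mathtt h=b(u)$ at position $d$, differing only in $\mathtt z$ at position $d$. They have the same observation, but they require different values of $\mathtt{out}$ at position $d+2$. This is a contradiction. ∎

To cover deadlines, call a family of assumptions *directed* if any two members are contained in a third. Later deadlines and longer blocks weaken a requirement. Hence $\chi$ is a directed union of 2-ary assumptions, and the restriction of $\chi^*$ to $|S|\le k$ is a directed union of $k$-ary assumptions.

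**Theorem 7.** *For the safety specification $\varphi_\oplus$, the following hold.*

*(a) For no $k$ is a directed union of $k$-ary assumptions exact.*

*(b) No HyperLTL sentence over $O_e\cup\{\mathtt c\}$, with any quantifier prefix, defines adequacy among finite-state senders with channel $\mathtt c$.*

*Proof.* (a) Suppose that such a union is necessary, and choose $d$ with $N>k$. By directedness, one member $H$ contains the finitely many senders $f_w$ with $w$ odd.

Let $w$ be even. Any $k$ traces miss some address. Flipping $w$ at that address gives an odd $w'$ such that $f_{w'}$ and $f_w$ have the same pattern on these traces. Hence $f_w\in H$, and the union is not sufficient.

(b) Suppose that $\mathsf Q_1\rho_1\ldots\mathsf Q_k\rho_k.\,\theta$ defines adequacy. Let $\mathcal D$ be a deterministic parity automaton for $\theta$ over $k$-tuples of traces. We build small circuits that evaluate the sentence on $f_w$, given $w$ as input.

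Split each environment trace into a *head*, consisting of positions $0,\dots,d+1$, and a *tail*. There are $8^{d+2}=64N^3$ heads. At each position of a tail, $\mathtt c$ equals the previous value of $\mathtt z$.

The *configuration* of $k$ heads consists of the state that $\mathcal D$ reaches on them and their messages, together with their last values of $\mathtt z$. For fixed heads, it depends on at most $k$ bits of $w$. The truth of $\theta$ is determined by the configuration and the $k$ tails, in a way that is independent of $d$ and $w$.

Let $\mathrm{tp}(\beta_1,\dots,\beta_k)$ be the set of configurations for which the tails $\beta_1,\dots,\beta_k$ make $\theta$ true. For $i<k$, let

$$
\mathrm{tp}(\beta_1,\dots,\beta_i)=\{\mathrm{tp}(\beta_1,\dots,\beta_i,\beta)\mid\beta\in X^\omega\}.
$$

At each level $i$, the number of these *types* is finite and independent of $d$.

Introduce a gate $G(\alpha_1,\dots,\alpha_i;\gamma)$ for all heads $\alpha_1,\dots,\alpha_i$ and every type $\gamma$ of level $i$.

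- For $i=k$, the gate tests whether the configuration of the heads belongs to $\gamma$. This is a function of at most $k$ input bits, so it has a disjunctive normal form of constant size.
- For $i<k$, the gate combines the gates $G(\alpha_1,\dots,\alpha_i,\alpha;\gamma')$ over all heads $\alpha$ and all $\gamma'\in\gamma$. It takes their disjunction if $\mathsf Q_{i+1}=\exists$, and their conjunction otherwise.

By downward induction on $i$, the gate $G(\alpha_1,\dots,\alpha_i;\mathrm{tp}(\beta_1,\dots,\beta_i))$ computes the truth value of the remaining formula when $\rho_1,\dots,\rho_i$ are the traces generated by $\alpha_1\beta_1,\dots,\alpha_i\beta_i$.

By Lemma 4, the gate at level 0 computes the parity of $w$. The circuit has depth at most $k+2$ and size $O(N^{3k})$. Padding with zeros covers input lengths that are not powers of two. This contradicts (F4). ∎

### 7.2 Finding a Protocol

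Corollary 1 leaves the task of finding a protocol. The undecidability proof of Pnueli and Rosner [22] uses a specification that relates the outputs of two processes, so it does not apply directly to local specifications. We use instead the connection between side information and graph coloring [26], together with a variant of the configuration graphs used for automatic structures [2, 19].

**Theorem 8.** *Realizability is undecidable for local safety specifications of two processes that are connected only by a one-way Boolean channel.*

*Proof.* Let $\mathcal M$ be a deterministic Turing machine that starts on a blank tape and never moves left of the first cell. We may assume that it halts only in a distinguished state other than the initial one, with a blank tape and the head on the first cell. Write its configurations on $\ell$ cells as words of length $\ell$.

The graph $G_\ell$ has the vertices $(K,i)$, for such configurations $K$ and $i\in\{0,1\}$. Its edges are:

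- $\{(K,0),(K,1)\}$ for every $K$;
- $\{(K,0),(K',1)\}$ whenever $K'$ is the successor of $K$;
- the special edge $\{(K_{\mathrm{init}},0),(K_{\mathrm{halt}},0)\}$.

Without the special edge, $i$ is a proper 2-coloring. So $G_\ell$ is 2-colorable iff the ends of the special edge are not connected by the other edges. The configurations that lead to $K_{\mathrm{halt}}$ are closed under predecessors and, by determinism, under successors. The two ends are therefore connected iff $\mathcal M$ halts within $\ell$ cells. Thus all $G_\ell$ are 2-colorable iff $\mathcal M$ does not halt.

Encode the vertices of $G_\ell$ as words of length $\ell$, writing $i$ into the first letter. The environment spells three words $u,v,v'$ in parallel and marks their last position with $\mathtt{end}$. Process $q$ reads $u$ and $\mathtt{end}$, and writes $\mathtt c$. Process $p$ reads $v,v',\mathtt{end}$, and $\mathtt c$.

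The formula $\varphi_q$ allows $\mathtt c$ to be true only immediately after the first $\mathtt{end}$. The formula $\varphi_p$ applies when the first $\mathtt{end}$ occurs at position $\ell-1$ and $\{v,v'\}$ is an edge of $G_\ell$. It then requires $\mathtt{out}$ at position $\ell+1$ if $u=v$, and $\neg\mathtt{out}$ there if $u=v'$. Both are first-order definable safety properties, so they can be effectively written in LTL [12].

In a correct implementation, the bit sent at position $\ell$ is a function of $u$. It must differ on the two ends of every edge, because nothing else tells $p$ whether $u=v$ or $u=v'$. Hence it is a 2-coloring of $G_\ell$. Conversely, given 2-colorings of all $G_\ell$, process $q$ sends the color of $u$, and $p$ compares it with the color of $v$. The specification is therefore realizable iff $\mathcal M$ does not halt. ∎

## 8 Related Work

The closest work is that of Finkbeiner, Metzger, and Moses [8, 9]; see also Metzger's dissertation [18]. Information flow assumptions, the relations $\Delta$ and $\Lambda$, uniformity, and the use of a fresh proposition for deadlines are due to them. They also develop synthesis procedures based on hyper implementations, which we do not treat here. Our results concern the strength and the complexity of the assumptions. Earlier compositional methods, such as assume-guarantee synthesis [5], use assumptions about behavior.

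Several of our tools are classical. Strengthening a specification by its winning region is a standard device, closely related to reactive safety [7]. Arguments about merging runs go back to McNaughton [17]. Our schedules resemble the alternating-color technique of Kupferman, Piterman, and Vardi [13], and the types in Theorem 7 are an instance of the composition method of model theory. Berwanger and Doyen [3] compare observation functions and indistinguishability relations as representations of information in games.

Madhusudan and Thiagarajan [16] study decidability for local specifications that refer to a process's own inputs and outputs. Here, as in [8], a specification may also mention hidden environment outputs. Bollig et al. [4] characterize decidability for two processes under message adversaries. The relation between zero-error coding and coloring is due to Witsenhausen [26]. Undecidability of 2-colorability is known for automatic graphs; see Morvan [19]. Theorem 8 transfers this phenomenon to local specifications.

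## 9 Conclusion

The time-bounded assumption of [8] is necessary exactly when the section closure of its distinguishability relation contains no confusable pair. Deciding this has the same complexity as LTL synthesis. Without any hypothesis, every LTL specification has a strongest necessary assumption of each arity, and a time-bounded assumption that is exact. The exact assumption cannot in general be replaced by one of bounded arity or by a HyperLTL formula.

Our completeness result separates the protocol from the local decisions. It does not split the protocol itself among the processes, and by Theorem 8 it cannot be turned into a decision procedure. Two questions remain open. The first is whether one can decide, for a given specification and a given $k$, that $\Psi_k$ is already sufficient. The second is how to synthesize hyper implementations from the assumptions $\Psi_k$ in practice.
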